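\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\title[Variance for the cubic moment]
{An elementary proof of the variance bound for the cubic moment of Eisenstein series}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quantum variance, cubic moment, Eisenstein series, geometry of numbers.}
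\subjclass[2020]{11F12, 11H06, 11P21, 58J51}

\begin{abstract}
Huang and Li proved that the smoothly weighted cubic moment of the Eisenstein series
$E(z,1/2+it)$ on the modular surface is $O(t^{-1/2+\varepsilon})$ in mean square.
We give a short new proof. We cube the Fourier expansion, apply stationary phase,
and show by the geometry of numbers that the resulting frequencies do not cluster.
No spectral decomposition, trace formula, large sieve or moment of $L$-functions is used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The random wave model of quantum chaos predicts Gaussian statistics for the values of
automorphic forms with large eigenvalue. Let $\X=\SL_2(\Z)\backslash\mathbb H$ be the
modular surface, with measure $\mathrm d\mu=y^{-2}\dd x\dd y$ and inner product
$\langle f,g\rangle=\int_\X f\overline g\dd\mu$, and let $E_t(z)=E(z,1/2+it)$ be the
Eisenstein series. In this case the prediction goes back to Hejhal and Rackner \cite{HR}.
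Its formulation in terms of moments is \cite[Conjecture 2]{HL}.

The second moment was evaluated by Luo and Sarnak \cite{LS}. For the third moment and a
fixed $\psi\in\mathcal C_c^\infty(\X)$, Guo \cite{Guo} proved
$\langle\psi,E_t^3\rangle\ll t^{-1/3+\varepsilon}$, improving a bound indicated by
Huang \cite{Hua}. Recently Wang and Zhang \cite{WZ} showed that curvature alone forces
cubic moments of locally normalized eigenfunctions to decay like $t^{-1/6}$.

\subsection{The variance bound}
The generalized Lindel\"of hypothesis implies
$\langle\psi,E_t^3\rangle\ll t^{-1/2+\varepsilon}$. Huang and Li \cite[Theorem 1.5]{HL}
obtained this rate unconditionally on average.

\begin{theorem}[Huang--Li]\label{thm:main}
For every $\psi\in\mathcal C_c^\infty(\X)$, $\varepsilon>0$ and $T\ge1$,
\[
\int_T^{2T}\big|\langle\psi,E_t^3\rangle\big|^2\dd t\ll_{\psi,\varepsilon}T^\varepsilon .
\]
\end{theorem}

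Their proof occupies \cite[\S\S4--7]{HL}, the greater part of that paper. Two regularized
spectral expansions and several triple product formulas reduce the theorem to a fourth
moment of $\GL(2)\times\GL(2)$ $L$-functions and an eighth moment of $\GL(2)$
$L$-functions near the points $1/2+it_j$. These are estimated by the method of Chandee
and Li \cite{CL}, with a twisted spectral large sieve and Voronoi formulas of degree four.
The argument of \cite{CL} has since been shortened by Qi and Qiao \cite{QQ} and by
L.~Li \cite{Li}. Both simplifications concern only the last stage of this route, and both
rest on a large sieve derived from the Kuznetsov formula.

In this paper we prove Theorem \ref{thm:main} directly. Apart from the Fourier expansion
of $E_t$, the only arithmetic inputs are the divisor bound and the classical estimate
$1/\zeta(1+it)\ll t^\varepsilon$. The moments of $L$-functions in \cite{HL} are neither
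used nor reproved. We also do not treat the independent estimate for cusp forms in
\cite[\S\S2--3]{HL}.

\subsection{The spacing of frequencies}
The terms in the cube of the Fourier expansion are indexed by pairs
$(\ba,\bb)\in\Z^3\times\Z^3$. For $u\in\R^3$ put
\[
w_j=w_j(u)=a_je^{u_j/2}+ib_je^{-u_j/2}\quad(j=1,2,3),\qquad \Phi(u)=u_1+u_2+u_3 .
\]
Fix a constant $C>1$. We call $u$ a \emph{stationary point} of $(\ba,\bb)$ if
\begin{equation}\label{eq:stat}
|w_1|^2=|w_2|^2=|w_3|^2\in[T/C,CT],\qquad \Re(w_1^2+w_2^2+w_3^2)=0 .
\end{equation}
Roughly speaking, stationary phase turns the cubic moment into
\[
T^{-2}\sum_{\substack{0<|a_jb_j|\ll T\\ |\ba\cdot\bb|\le T^\varepsilon}}\
\sum_{u\text{ stationary}}e^{it\Phi(u)} .
\]
This sum has about $T^2$ terms, and its frequencies $\Phi(u)$ do not depend on $t$.
Theorem \ref{thm:main} therefore follows if each interval of length $1/T$ contains at
most about $T$ frequencies. This is our second result.

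\begin{theorem}\label{thm:count}
Let $0<\varepsilon<1/10$ and $\theta\in\R$. The number of pairs
$(\ba,\bb)\in(\Z\setminus\{0\})^6$ with $|\ba\cdot\bb|\le T^\varepsilon$ that have a
stationary point $u$ satisfying $|\Phi(u)-\theta|\le1/T$ is
$\ll_{C,\varepsilon}T^{1+O(\varepsilon)}$.
\end{theorem}

Once $u$ is known to within $T^{-1/2}$, the conditions on $(\ba,\bb)$ become linear. They
say that $(\ba,\bb)$ is a short vector in the exterior square of a lattice $L_u$ of rank
four. There can be many such vectors only if $L_u$ or its dual has a very short vector,
and a direct count shows that this is rare.

The general scheme of linearizing on small pieces and counting points of the resulting
lattices comes from the study of rational points near manifolds; see Elkies \cite{Elk}
and Beresnevich and Yang \cite{BY}. Viewing $(\ba,\bb)$ as an element of $\bigwedge^2\Z^4$
is the classical Pl\"ucker--Klein correspondence. The configuration behind
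\eqref{eq:stat}, three waves meeting at angles $2\pi/3$, is also central in \cite{WZ}.

\subsection{Plan of the paper and notation}
In \S\ref{sec:var} we deduce Theorem \ref{thm:main} from Theorem \ref{thm:count}. In
\S\ref{sec:prelim} we introduce the lattices $L_u$, and in \S\ref{sec:count} we prove
Theorem \ref{thm:count}.

We fix $0<\varepsilon<1/10$ and assume that $T$ is large, since both theorems are trivial
for bounded $T$. Implied constants may depend on $\psi$, $C$, $\varepsilon$ and on the
arbitrarily large number $A$. We write $X\lesssim Y$ for $X\ll T^{O(\varepsilon)}Y$, where
the constant in the exponent is absolute. Finally,
\[
e(x)=e^{2\pi ix},\qquad \varrho=e(1/3),\qquad Q=T^{1/2},\qquad B=T^{2\varepsilon}.
\]

\section{The variance of the cubic moment}\label{sec:var}

\subsection{The Fourier expansion}
Let $\mathcal A=\{(a,b)\in\Z^2:a\ge1,\ b\ne0\}\cup\{(1,0),(0,1)\}$. For
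$(a,b)\in\mathcal A$ and $v\in\R$ put
\[
M=a^2e^v+b^2e^{-v},\qquad P=a^2e^v-b^2e^{-v}.
\]
As functions of $v$, these satisfy
\begin{equation}\label{eq:MP}
M'=P,\qquad P'=M,\qquad M^2-P^2=4a^2b^2 .
\end{equation}

\begin{lemma}\label{lem:fourier}
Let $J\subset(0,\infty)$ be a compact interval. There are $C>1$ and a real
$V\in\mathcal C_c^\infty((1/C,C))$ such that, for $T\le t\le2T$ and $y\in J$,
\[
E_t(x+iy)=\sqrt y\sum_{(a,b)\in\mathcal A}\kappa_{a,b}(t)\,e(abx)
\int_\R V\Big(\frac MT\Big)e^{i(tv-\pi yP)}\dd v+O(T^{-A}).
\]
If $ab\neq0$, then $\kappa_{a,b}(t)=\kappa(t)\ll T^\varepsilon$ does not depend on $(a,b)$.
If $ab=0$, then $\kappa_{a,b}(t)\ll T^{1/2}$.
\end{lemma}

\begin{proof}
With $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, we have \cite[\S3.4]{Iwa}
\[
E_t(z)=y^{\frac12+it}+\frac{\xi(1-2it)}{\xi(1+2it)}y^{\frac12-it}
+\frac{2\sqrt y}{\xi(1+2it)}\sum_{a\ge1,\ b\ne0}\Big|\frac ba\Big|^{it}K_{it}(2\pi|ab|y)e(abx).
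\]
By \cite[10.32.7]{DLMF}, the improper integral $\int_\R e^{i(tv-r\sinh v)}\dd v$ equals
$2e^{\pi t/2}K_{it}(r)$ for $r>0$. Translating $v$ by $\log|b/a|$ gives
\[
2\Big|\frac ba\Big|^{it}K_{it}(2\pi|ab|y)=e^{-\pi t/2}\int_\R e^{i(tv-\pi yP)}\dd v .
\]
We therefore take $\kappa(t)=e^{-\pi t/2}/\xi(1+2it)$. Then
$|\kappa(t)|\asymp|\zeta(1+2it)|^{-1}\ll T^\varepsilon$ by \cite[\S3.6]{Tit}.

Choose $C$ large in terms of $J$, and let $V=1$ on $[2/C,C/2]$. On the support of
$1-V(M/T)$, the derivative of the phase satisfies $|t-\pi yM|\gg T+M$. By \eqref{eq:MP},
its higher derivatives are $O(M)$, and all derivatives of $V(M/T)$ are bounded. Repeated
integration by parts shows that inserting $V(M/T)$ changes the integral by
$O(\int_\R(T+M)^{-A}\dd v)$. As $M\ge\max(e^{|v|},|ab|)$, the sum of these errors over
$a,b$ is negligible.

For the constant term, let $j(y)=\int V(e^v/T)e^{i(tv-\pi ye^v)}\dd v$. The integrals
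attached to $(1,0)$ and $(0,1)$ are $j(y)$ and $\overline{j(y)}$. Translating $v$ by
$\log y$, we find
\[
j(y)=y^{-it}\int_\R V\Big(\frac{e^v}{yT}\Big)e^{i(tv-\pi e^v)}\dd v=y^{-it}j(1)+O(T^{-A}),
\]
because the two cutoffs differ only where $|t-\pi e^v|\gg T$. Stationary phase at
$e^v=t/\pi$ gives $|j(1)|\asymp T^{-1/2}$. Dividing by $j(1)$ expresses $y^{\mp it}$ in
the required form.
\end{proof}

\subsection{Oscillatory integrals}
We use stationary phase in the following standard form.

\begin{lemma}\label{lem:sp}
Let $f,g$ be smooth functions on $\R^4$, with $f$ real and $\supp g$ covered by $O(1)$
unit balls. Suppose that $g$, $\nabla f$ and each of their derivatives are $O(1)$ within
distance $1$ of $\supp g$, and that $|\nabla f|+|\det f''|\gg1$ on $\supp g$. Then
\[
\int_{\R^4}ge^{iTf}=\Big(\frac{2\pi}T\Big)^2\sum_{\substack{x\in\supp g\\ \nabla f(x)=0}}
\frac{e^{\frac{\pi i}4\operatorname{sgn}f''(x)}}{|\det f''(x)|^{1/2}}\,g(x)e^{iTf(x)}+O(T^{-3}).
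\]
\end{lemma}

\begin{proof}
Split $g$ into $O(1)$ pieces with small support and apply
\cite[Theorems 7.7.1 and 7.7.5]{Hor}.
\end{proof}

We also need a fact from plane geometry. If $z_1,z_2,z_3\in\mathbb C$ satisfy
$|z_j|=M+O(D)$ and $z_1+z_2+z_3=O(D)$, where $D/M$ is small, then for one choice of sign
\begin{equation}\label{eq:triangle}
z_j=z_3\varrho^{\pm j}+O(D)\qquad(j=1,2,3).
\end{equation}
Indeed, $|z_1+z_3|=M+O(D)$ gives $\cos\arg(z_1/z_3)=-\frac12+O(D/M)$, and
$z_2=-z_1-z_3+O(D)$.

By a partition of unity, there is $\Psi\in\mathcal C_c^\infty(\mathbb H)$, independent of
$t$, such that $\overline{\langle\psi,E_t^3\rangle}=\int_{\mathbb H}\Psi E_t^3\dd\mu$.
For $h\in\Z$ put
\[
\Psi_h(y)=y^{-1/2}\int_\R\Psi(x+iy)e(hx)\dd x .
\]
These functions are supported in a fixed compact interval $J\subset(0,\infty)$, and
$\Psi_h^{(k)}\ll_k(1+|h|)^{-A}$ for all $k\ge 0$. Lemma \ref{lem:fourier} gives
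\begin{equation}\label{eq:cube}
\overline{\langle\psi,E_t^3\rangle}
=\sum_{\substack{(a_j,b_j)\in\mathcal A\\ |\ba\cdot\bb|\le T^\varepsilon}}
I(\ba,\bb;t)\prod_{j=1}^3\kappa_{a_j,b_j}(t)+O(T^{-A}),
\end{equation}
where, with $h=\ba\cdot\bb$, $M_j=|w_j|^2$ and $P_j=\Re w_j^2$,
\[
I(\ba,\bb;t)=\int_{\R^4}\Psi_h(y)\prod_{j=1}^3V\Big(\frac{M_j}T\Big)\,
e^{i(t\Phi(u)-\pi y(P_1+P_2+P_3))}\dd u\dd y .
\]
Only terms with $|a_jb_j|\le CT$ are non-zero. There are $T^{O(1)}$ of them, so the decay
of $\Psi_h$ justifies the restriction $|h|\le T^\varepsilon$.

\begin{lemma}\label{lem:I}
Each $(\ba,\bb)$ in \eqref{eq:cube} has at most $16$ stationary points. For
$T\le t\le 2T$,
\[
I(\ba,\bb;t)=\frac1{tT}\sum_{u\ \mathrm{stationary}}
c(\ba,\bb,u)\,\Psi_h\Big(\frac t{\pi M}\Big)e^{it\Phi(u)}+O(T^{-3}),
\]
where $M$ is the common value of the $M_j$ at $u$, and $c(\ba,\bb,u)\ll1$ is independent
of $t$.
\end{lemma}

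\begin{proof}
At a stationary point, $\sum P_j=0$ implies $(\sum P_j^2)^2-2\sum P_j^4=0$. Since
$P_j^2=M^2-4a_j^2b_j^2$, this is a quadratic equation in $M^2$ with leading coefficient
$3$. Each value of $M$ allows at most two values of each $u_j$. This proves the first claim.

We apply Lemma \ref{lem:sp} with $Tf=t\Phi(u)-\pi y\sum P_j$. On the support of the
amplitude, one of $a_j^2e^{u_j}$ and $b_j^2e^{-u_j}$ lies in $[T/(2C),CT]$. So each $u_j$
lies in one of two intervals of bounded length. The bounds on derivatives follow from
\eqref{eq:MP}. Moreover,
\begin{gather*}
T\,\partial_{u_j}f=t-\pi yM_j,\qquad T\,\partial_yf=-\pi(P_1+P_2+P_3),\\
\det f''=-\pi^4y^2T^{-4}\big(M_1^2P_2P_3+M_2^2P_3P_1+M_3^2P_1P_2\big).
\end{gather*}
Suppose that $y\asymp1$ and $|\nabla f|\le\eta$ for a small constant $\eta$. Since
$\Im\sum w_j^2=2h$, we may apply \eqref{eq:triangle} to $z_j=w_j^2$, with
$M=t/(\pi y)\asymp T$ and $D=\eta T$. It gives
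\[
P_1P_2+P_2P_3+P_3P_1=-\tfrac34M^2+O(\eta T^2).
\]
Hence $\det f''\gg1$ if $\eta$ is small enough, and Lemma \ref{lem:sp} applies uniformly
in $\ba,\bb,t$.

The critical points that contribute are $(u,t/(\pi M))$ with $u$ stationary. At such a
point,
\[
Tf=t\Phi(u),\qquad T^2|\det f''|^{1/2}=\pi t\,|P_1P_2+P_2P_3+P_3P_1|^{1/2},
\]
and the last square root is $\asymp T$ and independent of $t$. The Hessian there is
invertible and continuous in $t$, so its signature is also independent of $t$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We assume Theorem \ref{thm:count}. Consider the non-zero terms of \eqref{eq:cube} in which
exactly $k$ of the products $a_jb_j$ vanish. By the divisor bound, their number is
$\lesssim T^2,\,T,\,1,\,1$ for $k=0,1,2,3$ respectively. By Lemmas \ref{lem:fourier} and
\ref{lem:I}, each is $\lesssim T^{k/2-2}$. Thus the terms with $k\ge1$ contribute
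$\lesssim T^{-1/2}$. For $k=0$, the errors in Lemma \ref{lem:I} contribute
$\lesssim T^{-1}$. It follows that
\[
\overline{\langle\psi,E_t^3\rangle}
=\frac{\kappa(t)^3}{tT}\sum_{\nu}W_\nu\Big(\frac tT\Big)e^{it\Phi_\nu}
+O(T^{-1/2+O(\varepsilon)}).
\]
Here $\nu$ runs over the $\lesssim T^2$ triples $(\ba,\bb,u)$ with $k=0$ and $u$
stationary, $\Phi_\nu=\Phi(u)$, and $W_\nu(x)=c(\ba,\bb,u)\Psi_h(xT/(\pi M))$. The
functions $W_\nu$ are supported in a fixed compact interval and have bounded derivatives.
Integrating by parts twice, we get
\[
\int_\R W_\nu\Big(\frac tT\Big)\overline{W_{\nu'}\Big(\frac tT\Big)}
e^{it(\Phi_\nu-\Phi_{\nu'})}\dd t\ll\frac T{(1+T|\Phi_\nu-\Phi_{\nu'}|)^2}.
\]
By Theorem \ref{thm:count}, each interval of length $1/T$ contains $\Phi_{\nu'}$ for
$\lesssim T$ indices $\nu'$. Therefore
\[
\int_T^{2T}\big|\langle\psi,E_t^3\rangle\big|^2\dd t
\lesssim1+T^{-3}\sum_\nu\sum_{\nu'}\frac1{(1+T|\Phi_\nu-\Phi_{\nu'}|)^2}
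\lesssim1+T^{-3}\cdot T^2\cdot T\ll1 .
\]
Since $\varepsilon$ is arbitrary, Theorem \ref{thm:main} follows. \qed

\section{Preliminaries on counting the frequencies}\label{sec:prelim}

\subsection{Linearization}
Put $Z_k(u)=\sum_{j=1}^3\varrho^{kj}w_j(u)$. For $u\in\R^3$, let $N(u)$ be the number of
$(\ba,\bb)\in(\Z\setminus\{0\})^6$ such that
\begin{equation}\label{eq:box}
|Z_{-1}(u)|\le BQ,\qquad|Z_0(u)|\le B,\qquad|Z_1(u)|\le B/Q .
\end{equation}
Let $\Pi_\theta$ be the plane $\Phi(u)=\theta$, with its area measure.

\begin{lemma}\label{lem:linear}
The number of pairs in Theorem \ref{thm:count} is $\ll T\int_{\Pi_\theta}N(u)\dd u$.
\end{lemma}

\begin{proof}
Let $(\ba,\bb)$ be such a pair, with stationary point $u$, and write $w=w_3(u)$. Then
$|w|\asymp Q$, and \eqref{eq:triangle} gives
$w_j(u)^2=w^2\varrho^{\pm j}+O(T^\varepsilon)$. Replacing $\bb$ by $-\bb$ conjugates every
$w_j$, so we may assume that $w_j(u)^2=(w\varrho^j)^2+O(T^\varepsilon)$. After changing
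the signs of some pairs $(a_j,b_j)$, we have
\[
w_j(u)=w\varrho^j+O(T^\varepsilon/Q).
\]
These sign changes preserve the conditions of Theorem \ref{thm:count}, and cost a bounded
factor in the count.

Now let $u+v\in\Pi_\theta$ with $|v|\le2/Q$. Then
\[
w_j(u+v)=w_j(u)\cosh\frac{v_j}2+\overline{w_j(u)}\sinh\frac{v_j}2
=w\varrho^j+\frac{v_j}2\,\overline w\varrho^{-j}+O(T^\varepsilon/Q).
\]
Hence $Z_{-1}(u+v)\ll Q$ and $Z_0(u+v)\ll1$. Since $|\Phi(v)|\le1/T$, we also have
\[
Z_1(u+v)=\tfrac12\overline w\,\Phi(v)+O(T^\varepsilon/Q)\ll T^\varepsilon/Q .
\]
So $(\ba,\bb)$ is counted by $N(u+v)$. The points $u+v$ fill a disc in $\Pi_\theta$ of
area at least $1/T$, and the lemma follows.
\end{proof}

\subsection{A family of lattices}
For $u\in\R^3$ put
\[
s_j=e^{u_j/2-\Phi(u)/4}\quad(j=1,2,3),\qquad s_4=e^{\Phi(u)/4}.
\]
Then $s_1s_2s_3s_4=1$, $s_js_4=e^{u_j/2}$ and $s_{j+1}s_{j+2}=e^{-u_j/2}$. Here and below,
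the indices $j+1$ and $j+2$ are taken modulo $3$ in $\{1,2,3\}$. Define linear forms on
$\R^4$ by
\[
\ell(x)=\sqrt{\tfrac23}\,(\varrho x_1+\varrho^2x_2+x_3),\qquad
\ell_\pm(x)=\frac{x_1+x_2+x_3}{\sqrt6}\pm\frac{x_4}{\sqrt2}.
\]
The forms $\ell_-,\Re\ell,\Im\ell,\ell_+$ are orthonormal. Define a matrix $G_u$ by
\begin{equation}\label{eq:G}
G_up=\big(Q^{-1}\ell_-(x),\ \Re\ell(x),\ \Im\ell(x),\ Q\,\ell_+(x)\big),
\qquad x=(s_1p_1,\dots,s_4p_4).
\end{equation}
The lattice $L_u=G_u\Z^4$ has covolume $1$, and its dual is $G_u^{-\top}\Z^4$. Passing to
$G_u^{-\top}$ inverts $Q$ and the $s_j$, while changing the sign of $x_4$ exchanges
$\ell_+$ and $\ell_-$. Hence
\begin{equation}\label{eq:dual}
|G_u^{-\top}p|=|G_{-u}(p_1,p_2,p_3,-p_4)| .
\end{equation}
The shortest non-zero vector in $L_u$ or its dual therefore has length
\[
\delta(u)=\min_\pm\ \min_{p\in\Z^4\setminus\{0\}}|G_{\pm u}p| .
\]
Clearly $\delta(-u)=\delta(u)$, and $\delta(u)\ll1$ by Minkowski's theorem.

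Let $\be_1,\dots,\be_4$ be the standard basis, and attach to $(\ba,\bb)$ the bivector
\[
\omega=\sum_{j=1}^3\big(a_j\,\be_j\wedge\be_4+b_j\,\be_{j+1}\wedge\be_{j+2}\big)
\in{\textstyle\bigwedge^2}\Z^4 .
\]
The matrix $\operatorname{diag}(s_1,\dots,s_4)$ replaces the coefficients $a_j,b_j$ by
$\Re w_j,\Im w_j$. On the resulting bivector, using $\varrho-\varrho^2=i\sqrt3$, we
compute
\[
\ell\wedge\ell_+=\frac{Z_1}{\sqrt3},\qquad
\ell\wedge\ell_-=-\frac{\overline{Z_{-1}}}{\sqrt3},\qquad
\ell_-\wedge\ell_+=\frac{\Re Z_0}{\sqrt3},\qquad
\Re\ell\wedge\Im\ell=\frac{\Im Z_0}{\sqrt3}.
\]
Thus the image $\omega_u\in\bigwedge^2L_u$ of $\omega$ under $G_u$ satisfies
\begin{equation}\label{eq:key}
3|\omega_u|^2=Q^{-2}|Z_{-1}|^2+|Z_0|^2+Q^2|Z_1|^2 .
\end{equation}
In particular, \eqref{eq:box} implies $|\omega_u|\le B$.

\begin{lemma}\label{lem:lattice}
For all $u\in\R^3$ we have $N(u)\lesssim\delta(u)^{-2}$.
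\end{lemma}

\begin{proof}
By reduction theory, $L_u$ has a basis $v_1,\dots,v_4$ whose lengths
$\lambda_1\le\dots\le\lambda_4$ have product $\asymp1$; see for instance
\cite[Proposition 1.6]{LLL}. By Cramer's rule, the dual basis satisfies
$|v_j^*|\ll1/\lambda_j$. If $|\omega_u|\le B$, the coefficient of $v_j\wedge v_k$ in
$\omega_u$ is therefore an integer of size $O(B/(\lambda_j\lambda_k))$. We have
$\lambda_1\lambda_2,\lambda_1\lambda_3\ll1$ and
$\lambda_2\lambda_4,\lambda_3\lambda_4\gg1$, while
$\lambda_1\lambda_4\asymp1/(\lambda_2\lambda_3)$. Hence
\[
N(u)\lesssim\prod_{j<k}\Big(1+\frac1{\lambda_j\lambda_k}\Big)
\ll\frac1{\lambda_1^2\lambda_2\lambda_3}
\Big(\frac1{\lambda_1\lambda_4}+\frac1{\lambda_2\lambda_3}\Big)
\asymp\lambda_1^{-2}+\lambda_4^2 .
\]
Finally, $\delta(u)\le\lambda_1$ and $\delta(u)\le|v_4^*|\ll1/\lambda_4$.
\end{proof}

Let $\mathcal U=\{u\in\R^3:N(u)>0\}$. The next lemma is where we use that no coordinate of
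$(\ba,\bb)$ vanishes.

\begin{lemma}\label{lem:U}
We have $\mathcal U=-\mathcal U$, and the following hold for $u\in\mathcal U$.
\begin{enumerate}
\item[(i)] $1/(s_js_k)\le BQ$ for $j\ne k$. In particular $|u|\ll\log T$ and
$\delta(u)\ge T^{-O(1)}$.
\item[(ii)] $s_j\le Q/\delta(u)$ for $1\le j\le4$.
\item[(iii)] For some sign and some $p\in\Z^4$ with at least two non-zero coordinates,
$|G_{\pm u}p|\le B\delta(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The substitution $(\ba,\bb,u)\mapsto(-\bb,\ba,-u)$ multiplies each $w_j$ by $i$, so
$N(-u)=N(u)$.

Take a pair $(\ba,\bb)$ counted by $N(u)$. Then \eqref{eq:box} gives $|w_j|\le BQ$. As
$|a_j|,|b_j|\ge1$, we get $e^{\pm u_j/2}\le BQ$, which is (i). Part (ii) follows from
$\delta(u)\le|G_{-u}\be_j|\le Q/s_j$.

For (iii), we may assume by symmetry that $\delta(u)=|G_{-u}q|$ with
$q\in\Z^4\setminus\{0\}$. If $q$ has two non-zero coordinates, take $p=q$. Otherwise
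$q=\pm\be_j$ for some $j$. Regard $\omega$ as an antisymmetric integer matrix. Its
off-diagonal entries are non-zero, so $p=\omega\be_j$ has three non-zero coordinates. The
matrix $G_u\omega G_u^\top$ has operator norm at most $|\omega_u|\le B$. By
\eqref{eq:dual},
\[
|G_up|=\big|(G_u\omega G_u^\top)\,G_u^{-\top}\be_j\big|\le B\delta(u).\qedhere
\]
\end{proof}

\section{Counting the frequencies}\label{sec:count}

\subsection{Lattices with a short vector}

\begin{lemma}\label{lem:area}
Let $\theta\in\R$, let $\mathcal D\subset\Pi_\theta$ be a disc of radius $1$, and let
$\delta>0$. Let $\mathcal E$ be the set of $u\in\mathcal D\cap\mathcal U$ such that
$\delta(u)\ge\delta$ and $|G_up|\le2B\delta$ for some $p\in\Z^4$ with at least two
non-zero coordinates. Then $\mathcal E$ has area $\lesssim\delta^2$.
\end{lemma}

\begin{proof}
Put $\eta=2B\delta$. We may assume that $\mathcal E$ is non-empty and that $\eta$ is less
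than a small absolute constant, as otherwise there is nothing to prove. Let $S_j$ be the
value of $s_j$ at a fixed point of $\mathcal E$, so that $s_j\asymp S_j$ throughout
$\mathcal D$. We group the vectors $p$ according to the number $R\in2^{\Z}$ with
$R/2<\max_jS_j|p_j|\le R$.

Suppose that $|G_up|\le\eta$ for some $u\in\mathcal D$. Let $x$ be as in \eqref{eq:G} and
put $m=(x_1+x_2+x_3)/3$. Then
\begin{equation}\label{eq:x}
x_j=m+O(\eta)\quad(j=1,2,3),\qquad x_4=-\sqrt3\,m+O(\eta/Q),\qquad R\asymp|x|\le Q .
\end{equation}

\emph{Case 1: no coordinate of $p$ vanishes.}
Then $|x_1x_2x_3x_4|=|p_1p_2p_3p_4|\ge1$. By \eqref{eq:x}, all $|x_j|\asymp|m|\asymp R$
and $1\ll R\ll Q$. Since $\sum_{j\le3}(x_j-m)=0$, we have $x_1x_2x_3=m^3+O(R)$. Thus the
positive integers
\[
n=|p_1p_2p_3|\asymp R^3S_4,\qquad q=|p_4|\asymp R/S_4
\]
satisfy
\[
\frac n{q^3}=e^\theta\Big|\frac{x_1x_2x_3}{x_4^3}\Big|=3^{-3/2}e^\theta\big(1+O(R^{-2})\big).
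\]
So each of $n$ and $q$ determines the other up to a factor $1+O(R^{-2})$. If $RS_4\ge1$,
there are $O(R/S_4)$ choices of $q$ and then $O(RS_4)$ choices of $n$. If $RS_4<1$, there
are $O(R^3S_4)$ choices of $n$ and then $O(1/(RS_4))$ choices of $q$. In either case there
are $O(R^2)$ pairs $(n,q)$. As $n\ll R^4\ll T^2$, the divisor bound leaves
$\lesssim R^2$ vectors $p$.

For a fixed $p$, the relations $x_j/x_3=1+O(\eta/R)$ confine $u_1-u_3$ and $u_2-u_3$ to
intervals of length $O(\eta/R)$. So $u$ lies in a set of area $O(\eta^2/R^2)$. Summing
over $p$ and the $O(\log T)$ values of $R$, we obtain a total area $\lesssim\eta^2$.

\emph{Case 2: some coordinate of $p$ vanishes.}
Now \eqref{eq:x} gives $m\ll\eta$, and hence $R\ll\eta$. By Lemma \ref{lem:U}(i), the
number of $p$ whose only non-zero coordinates are $p_j,p_k$ is
$\ll R^2/(S_jS_k)\lesssim R^2Q$. By Lemma \ref{lem:U}(ii), the number of $p$ whose only
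zero coordinate is $p_l$ is $\ll R^3S_l\le R^3Q/\delta\lesssim R^2Q$.

We claim that, for each such $p$,
\begin{equation}\label{eq:slab}
\operatorname{area}\{u\in\mathcal D:|\ell_+(x)|\le\eta/Q\}\ll\frac\eta{QR}.
\end{equation}
We may assume that this set is non-empty and that $\eta/(QR)$ is small. Then
$S_j|p_j|\gg R$ for some $j\le3$. There is also $k\le3$ with $p_jp_k\le0$, since otherwise
$p_1,p_2,p_3$ are non-zero and of the same sign, $p_4=0$, and $|\ell_+(x)|\gg R$. The
direction $\partial_{u_j}-\partial_{u_k}$ is tangent to $\Pi_\theta$, and
\[
(\partial_{u_j}-\partial_{u_k})\,\ell_+(x)=\frac{x_j-x_k}{2\sqrt6}
\]
has constant sign and size $\gg R$ on $\mathcal D$. Integrating along lines in this
direction proves \eqref{eq:slab}.

The total area in Case 2 is therefore $\lesssim\sum_R R^2Q\cdot\eta/(QR)\ll\eta^2$, the
sum being over $R\in2^\Z$ with $R\ll\eta$. Since $\eta\lesssim\delta$, the lemma follows.
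\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}
For $\delta\in2^\Z$, let $\mathcal U_\delta$ be the set of
$u\in\mathcal U\cap\Pi_\theta$ with $\delta\le\delta(u)<2\delta$. By Lemma
\ref{lem:U}(i), only $O(\log T)$ of these sets are non-empty, and the sets
$\mathcal U\cap\Pi_{\pm\theta}$ are covered by $O(\log^2T)$ discs of radius $1$. If
$u\in\mathcal U_\delta$, then by Lemma \ref{lem:U}(iii) either $u$ or $-u$ belongs to the
set $\mathcal E$ of Lemma \ref{lem:area} for one of these discs. Hence
$\mathcal U_\delta$ has area $\lesssim\delta^2$. Lemma \ref{lem:lattice} now gives
\[
\int_{\Pi_\theta}N(u)\dd u\lesssim\sum_\delta\delta^{-2}\operatorname{area}(\mathcal U_\delta)\lesssim1 .
\]
By Lemma \ref{lem:linear}, this proves Theorem \ref{thm:count}, and with it Theorem
\ref{thm:main}. \qed

\end{document}
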